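\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Smaller feedback vertex sets in planar digraphs]{Smaller feedback vertex sets\\ in planar digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
We show that an $n$-vertex planar digraph whose directed cycles all have length at least $g$ can be made acyclic by deleting at most $\tfrac{75n-100}{164}$ vertices if $g=4$, and at most $(n-1)/(g-2+\tfrac1{7g-4})$ vertices if $g\ge 5$. This improves bounds of Dreyer, and of Dreyer, Pinlou and Valicov. We also construct digraphs that exceed, for every $g\ge 7$, the maximum conjectured by the latter authors. It follows that the worst-case proportion of vertices to delete is $\tfrac1{g-2}-\Theta(g^{-3})$.
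\end{abstract}

\maketitle

A set of vertices meeting every directed cycle of a digraph $G$ is called a \emph{feedback vertex set}, and $\tau(G)$ is the size of a smallest one. The \emph{digirth} of $G$ is the length of a shortest directed cycle, and is infinite if there is none. Let $f_g(n)$ be the largest value of $\tau(G)$ for a planar digraph $G$ with $n$ vertices and digirth at least $g$, and let $c_g=\sup_n f_g(n)/n$. Knauer, Valicov and Wenger~\cite{KVW17} showed that $c_g\ge \tfrac1{g-1}$. Improving on Golowich and Rolnick~\cite{GR15}, Esperet, Lemoine and Maffray~\cite{ELM17} proved that $f_4(n)\le\tfrac{5n-5}9$, $f_5(n)\le \tfrac{2n-5}4$, and $f_g(n)\le\tfrac{2n-6}g$ for $g\ge 6$, while a theorem of Li and Mohar~\cite{LM17} gives $f_4(n)\le \tfrac n2$. These bounds were superseded in 2026. Dreyer, Pinlou and Valicov~\cite{DPV26} proved that $f_g(n)\le\tfrac{n-2}{g-2}$ for all $g\ge 3$, and Dreyer~\cite{Dre26} then obtained $f_3(n)\le \tfrac{5n-6}9$ and $f_4(n)\le\tfrac{6n-8}{13}$. In the other direction, it is shown in~\cite{DPV26} that $c_7\ge\tfrac2{11}$ and that $c_g\ge\tfrac{g+2}{g^2}$ for $g=6$ and $g\ge 8$. The authors of~\cite{DPV26} expected $\tfrac{(g+2)n-2g}{g^2}$ to be the largest possible value of $\tau(G)$.

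Our main result lowers the best known upper bound on $c_g$ for every $g\ge 4$.

\begin{thm}\label{th:main}
Let $n\ge 2$. Then $f_4(n)\le \tfrac{75n-100}{164}$, and for every $g\ge 5$,
\[
f_g(n)\le \frac{n-1}{g-2+\frac1{7g-4}}.
\]
\end{thm}

For large $g$ the gain is small, but our second result shows that it has the right order of magnitude.

\begin{thm}\label{th:low}
Let $g\ge 6$ and $t=\lfloor \tfrac{g-1}2\rfloor$. For infinitely many $n$,
\[
f_g(n)\ge 1+\frac{n-g}{g-2+\frac1t}.
\]
Moreover, $f_5(n)\ge\tfrac{3n-4}{11}$ for infinitely many $n$.
\end{thm}

Write $c_g=1/(g-2+\varepsilon_g)$. For $g\ge 8$ it was known that $0\le \varepsilon_g\le\tfrac4{g+2}$. We now have
\[
\frac1{7g-4}\le\varepsilon_g\le\frac1{\lfloor (g-1)/2\rfloor}\qquad (g\ge 6),
\]
and hence $c_g=\tfrac1{g-2}-\Theta(g^{-3})$. Theorem~\ref{th:low} improves the known lower bound for $g=5$ and for all $g\ge 7$, and for $g\ge 7$ it refutes the value predicted in~\cite{DPV26}. For instance, the construction gives a digraph of digirth 7 with 23 vertices and $\tau\ge 4$, where the prediction is $\tfrac{193}{49}<4$.

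\medskip

Digraphs have no loops or parallel arcs unless stated otherwise, and an \emph{oriented graph} is a digraph of digirth at least 3. The \emph{degree} of a vertex is the sum of its in-degree and out-degree. The proof of Theorem~\ref{th:main} relies on two known results. The first is the planar dual form of the Lucchesi--Younger theorem.

\begin{thm}[\cite{LY78}]\label{th:ly}
In a planar digraph, possibly with parallel arcs, the least number of arcs meeting all directed cycles equals the largest number of arc-disjoint directed cycles.
\end{thm}

\begin{thm}[Dreyer~\cite{Dre26}]\label{th:dre}
Every oriented graph $H$ satisfies
\[
9\tau(H)\le 2|V(H)|+|A(H)|+h,
\]
where $h$ is the number of connected components of $H$ that consist of disjoint copies of the $7$-vertex Paley tournament joined by single arcs in a tree-like way. In particular, $h=0$ if $H$ is planar, and $h\le 1$ if $H$ is connected.
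\end{thm}

Dreyer obtained his bound for $g=4$ by playing Theorem~\ref{th:dre} against an inequality from~\cite{DPV26}. We follow the same plan, but apply Theorem~\ref{th:dre} to a smaller digraph derived from $G$.

We need two lemmas, one for each of our theorems. In a plane digraph, a \emph{corner} at a vertex $v$ is the angle between two consecutive arcs around $v$. It is \emph{alternating} if one of these arcs enters $v$ and the other leaves $v$. The number of alternating corners at $v$ is even, and we denote it by $2b(v)$. The first lemma is essentially known: part~(i) follows from the main theorem of~\cite{DPV26}, and the count of corners behind part~(ii) appears in work of Lokshtanov, Saurabh and Xue~\cite{LSX26}. We include a direct proof.

\begin{lem}\label{lem:count}
Let $G$ be a strongly connected plane digraph with $n\ge 2$ vertices, $m$ arcs and digirth at least $g\ge 3$. Let $w=\sum_v (b(v)-1)$, and let $2u$ be the number of non-alternating corners. Then $m=n+w+u$, and
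\begin{enumerate}[(i)]
\item $g\,\tau(G)\le n+w$,
\item $(g-2)w+u\le 2n-2g$.
\end{enumerate}
\end{lem}

\begin{proof}
There are $2m$ corners, of which $2(n+w)$ are alternating, so $m=n+w+u$.

The arcs entering a vertex $v$ form $b(v)\ge 1$ maximal intervals in the cyclic order around $v$. For each interval, create a vertex $v'$ next to $v$, make $v'$ the head of the arcs of the interval, and add a \emph{special} arc $v'v$. Then replace each non-special arc by $n+w$ parallel copies. The resulting digraph $G'$ is planar and has $n+w$ special arcs. A directed cycle of $G'$ projects to a closed directed walk of $G$, so it contains at least $g$ special arcs. By Theorem~\ref{th:ly}, some set $A$ of at most $\tfrac{n+w}g$ arcs meets all directed cycles of $G'$. Since $A$ misses a copy of every arc of $G$, the heads of the special arcs in $A$ form a feedback vertex set of $G$. This proves (i).

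The boundary walk of a face $F$ switches between following and opposing the arcs exactly at the non-alternating corners. Their number in $F$ is therefore even, say $2a(F)$, and $\sum_F a(F)=u$. We claim that $F$ has at least $g-(g-1)a(F)$ alternating corners. If $a(F)=0$, the boundary of $F$ is a closed directed walk, and has length at least $g$. If $a(F)=1$, the claim holds because the underlying graph of $G$ is simple and connected with at least three vertices, so that $F$ has at least three corners. If $a(F)\ge2$, there is nothing to prove. By Euler's formula there are $w+u+2$ faces, and summing over them gives
\[
2(n+w)\ge g(w+u+2)-(g-1)u,
\]
which is (ii).
\end{proof}

Together, (i) and (ii) give $\tau(G)\le\tfrac{n-2}{g-2}$, and they show that a digraph close to this bound has $w$ close to $2\tau(G)$ and $u$ close to $0$. This is the situation we will exclude.

The second lemma provides the step of our construction. Call a directed path $zsyz'$ a \emph{site} if $s$ and $y$ have degree 2. The device of attaching a directed cycle at a vertex and adding arcs that bypass this vertex comes from the coatings of~\cite{DPV26}. The new feature is that a single long bypass shields a whole fan of further cycles.

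\begin{lem}\label{lem:ext}
Let $g\ge 5$ and $t=\lfloor \tfrac{g-1}2\rfloor$. Let $G$ be a planar digraph of digirth at least $g$ with a site $zsyz'$. Let $G'$ be obtained from $G$ by adding
\begin{itemize}
\item a directed cycle $B=b_0b_{g-1}b_{g-2}\cdots b_1b_0$, where $b_0=s$ and the other vertices are new, and the two arcs $zb_{g-1}$ and $b_{2t-1}z'$;
\item for each $1\le i\le t-1$, a directed path $P_i$ on $g-2$ new vertices, from $p_i$ to $q_i$, and the five arcs
\[
b_{2i}y,\qquad yp_i,\qquad b_{2i-2}p_i,\qquad q_ib_{2i},\qquad q_ib_{2i-1}.
\]
\end{itemize}
Then $G'$ is planar, has digirth at least $g$, has $t(g-2)+1$ more vertices than $G$, and satisfies $\tau(G')\ge\tau(G)+t$.
\end{lem}

\begin{proof}
There are $g-1+(t-1)(g-2)=t(g-2)+1$ new vertices. Draw $B$ in a face of $G$ incident to the site, so that the boundary of this face now contains the walk
\[
z,\ s,\ b_{g-1},\ \ldots,\ b_1,\ s,\ y,\ z'.
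\]
The arcs $zb_{g-1}$, $b_{2t-1}z'$ and $b_{2i}y$ ($1\le i\le t-1$) are pairwise non-crossing chords of this face. They create the quadrangular faces $b_{2i}b_{2i-1}b_{2i-2}y$, and we draw $P_i$ and its four attaching arcs in the $i$th one. Hence $G'$ is planar.

Consider a directed cycle $C$ of $G'$ containing a new vertex. If $C$ meets some $P_i$, then it contains all of $P_i$, a vertex of $\{y,b_{2i-2}\}$ and a vertex of $\{b_{2i},b_{2i-1}\}$, so $|C|\ge g$. Otherwise the new vertices of $C$ form a path $b_{g-1}\cdots b_j$ with $j\le 2t-1$, and there are at least $g-2t+1\ge 2$ of them. On $C$, this path is preceded by $z$ or $s$, and followed by $s$, $y$ or $z'$. If $s$ occurs on both sides, then $C=B$. If not, we replace this part of $C$ by the corresponding subpath of the site, which has at most two internal vertices. We obtain a closed directed walk of $G$ of length at most $|C|$, so again $|C|\ge g$.

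Now let $X$ be a feedback vertex set of $G'$, and let $R$ consist of $s$, $y$ and the new vertices. Let $W_i$ be the directed cycle formed by $b_{2i-1}$, $b_{2i-2}$ and $P_i$, and let $O$ be the path $b_{g-1}\cdots b_{2t-1}$. The vertex sets of $W_1,\ldots,W_{t-1}$ and $O$ partition $R\setminus\{y,b_{2t-2}\}$. We observe the following.
\begin{itemize}
\item[$(*)$] If $X$ avoids $y$ and $b_{2t-2}$ and has exactly one vertex in each $W_i$, then $X$ avoids $b_0,\ldots,b_{2t-2}$.
\end{itemize}
Indeed, if $b_{2i}\notin X$, then the directed cycle formed by $b_{2i}$, $y$ and $P_i$ forces $X$ to meet $P_i$, and so $b_{2i-1},b_{2i-2}\notin X$. It suffices to apply this for $i=t-1,\ldots,1$.

Since $X$ meets each $W_i$, we have $|X\cap R|\ge t-1$. In case of equality, $X$ avoids $O$ and $(*)$ applies, so $X$ misses $B$, which is impossible. Suppose that $|X\cap R|=t$. Then either $X$ avoids $O$, or $(*)$ applies and $X$ avoids $s$ and $y$. In both cases $G'$ has a directed path from $z$ to $z'$ with all internal vertices in $R\setminus X$. A directed cycle of $G$ through $s$ or $y$ contains the whole site and can be rerouted along this path, so $X\setminus R$ is a feedback vertex set of $G$. Finally, if $|X\cap R|\ge t+1$, we use the feedback vertex set $(X\setminus R)\cup\{s\}$ of $G$. In all cases $\tau(G)\le |X|-t$.
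\end{proof}

We turn to the proofs of the two theorems.

\bigskip

\noindent\emph{Proof of Theorem~\ref{th:main}.}
Let $G$ be a plane digraph with $n$ vertices, $m$ arcs and digirth at least $g$, and write $\tau=\tau(G)$.

Suppose first that $g\ge 5$. Set
\[
c=g-2+\frac1{7g-4}=\frac{7g^2-18g+9}{7g-4},
\]
and note that $c<g-1$. We show by induction on $n\ge 1$ that $\tau\le \tfrac{n-1}c$. This is clear for $n=1$. As $\tau$ is additive over strong components, we may assume that $G$ is strongly connected and $n\ge g$. We may also assume that $G$ is not a directed cycle, since $1\le\tfrac{g-1}c$. Call the vertices of degree at least 3 \emph{branch vertices}. Every other vertex has in-degree and out-degree 1, and every directed cycle contains a branch vertex.

Assume that some directed cycle $C$ contains at most two branch vertices. Let $x$ be one of them, and choose $y\ne x$ on $C$ so that all vertices of $C$ other than $x$ and $y$ have degree 2. The set $S=V(C)\setminus\{y\}$ has at least $g-1$ vertices, and every directed cycle meeting $S$ contains $x$. By induction,
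\[
\tau\le 1+\tau(G-S)\le 1+\frac{n-g}c\le\frac{n-1}c.
\]
So from now on every directed cycle contains at least three branch vertices. Let $w$ and $u$ be as in Lemma~\ref{lem:count}.

\begin{claim}\label{cl:1}
We have $9\tau\le 4w+7u$.
\end{claim}

Suppress all vertices of degree 2, and keep one arc from each class of parallel arcs. The resulting digraph $H$ is planar, and by our assumption it has no loop and no directed cycle of length 2. Each feedback vertex set of $H$ is one of $G$. Suppressing a vertex removes one vertex and one arc, so $|A(H)|-|V(H)|\le m-n=w+u$. Each branch vertex $v$ of $G$ has $b(v)\ge 2$ or has a non-alternating corner, so $|V(H)|\le w+2u$. Theorem~\ref{th:dre} now gives
\[
9\tau\le 2|V(H)|+|A(H)|\le 3(w+2u)+(w+u)=4w+7u,
\]
which proves Claim~\ref{cl:1}.\hfill$\Box$

\medskip

Applying Claim~\ref{cl:1}, then Lemma~\ref{lem:count}(ii), then Lemma~\ref{lem:count}(i), we get
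\begin{align*}
9\tau&\le 14(n-g)-(7g-18)w\\
&\le 14(n-g)-(7g-18)(g\tau-n).
\end{align*}
Thus $(7g^2-18g+9)\tau\le (7g-4)n-14g\le(7g-4)(n-1)$, which completes the induction.

\medskip

Suppose now that $g=4$. It is enough to treat the strong components with at least two vertices and add up the bounds, so we again assume that $G$ is strongly connected. Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:m}
m=n+w+u\le 3n-8-w\le 4n-8-4\tau,
\end{equation}
an inequality from~\cite{DPV26}. We combine it with a strengthening of Theorem~\ref{th:dre} that uses the absence of directed triangles.

\begin{claim}\label{cl:2}
We have $9\tau\le 2n+m+1-\tfrac1{12}(5n-2m)$.
\end{claim}

By Brooks' theorem and planarity, the vertices of degree at most 4 can be partitioned into four independent sets, some possibly empty. Choose one of these sets uniformly at random, and independently choose a uniformly random linear order on $V(G)$. Let $I$ consist of those vertices $v$ of the chosen set for which every in-neighbour of $v$ precedes every out-neighbour of $v$. Form $H$ from $G-I$ by adding, for each $v\in I$, all missing arcs from an in-neighbour of $v$ to an out-neighbour of $v$.

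Since $I$ is independent, $H$ is strongly connected and each feedback vertex set of $H$ is one of $G$. Moreover $H$ is an oriented graph, though possibly not a planar one. Indeed, all new arcs go forward in the order, so no new arc is a loop and no two new arcs are opposite, while a new arc opposite to an old one would come from a directed triangle of $G$.

A vertex $v\in I$ with in-degree $p$ and out-degree $q$ accounts for the removal of one vertex and $p+q$ arcs, and for the addition of at most $pq$ arcs. Set $\gamma(v)=2+p+q-pq$. By Theorem~\ref{th:dre},
\[
9\tau\le 2n+m+1-\sum_{v\in I}\gamma(v).
\]
If $p+q\le 4$, then $v$ lies in $I$ with probability $\tfrac14\binom{p+q}p^{-1}$. Its expected contribution to the sum is therefore $\tfrac38$, $\tfrac14$, $\tfrac3{16}$ or $\tfrac1{12}$, according as $(p,q)$ is $(1,1)$, $(1,2)$, $(1,3)$ or $(2,2)$, up to symmetry. If $p+q\ge5$, the contribution is 0. In every case it is at least $\tfrac1{12}(5-p-q)$. The expected value of the sum is thus at least $\tfrac1{12}(5n-2m)$, and Claim~\ref{cl:2} follows.\hfill$\Box$

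\medskip

By Claim~\ref{cl:2} and \eqref{eq:m}, we have $108\tau\le 19n+14m+12\le 75n-100-56\tau$. Hence $164\tau\le 75n-100$, and Theorem~\ref{th:main} is proved.\hfill$\Box$

\bigskip

\noindent\emph{Proof of Theorem~\ref{th:low}.}
We start from the directed cycle of length $g$, which has a site. Let $g\ge 6$. In Lemma~\ref{lem:ext} we have $t\ge 2$, and the first four vertices of $P_1$ form a site of $G'$. We can therefore apply the lemma $k$ times, for any $k$. The result has $n=g+k(t(g-2)+1)$ vertices and $\tau\ge 1+kt$, as required.

For $g=5$, the lemma adds 7 vertices and increases $\tau$ by at least 2, but $P_1$ has only three vertices. Rename them $z,s,z'$, in this order, so that $s$ has degree 2. As in~\cite{DPV26}, add a directed cycle $sd_1d_2d_3d_4s$ with four new vertices, and the arcs $zd_1$ and $d_4z'$. This preserves planarity, and each new directed cycle contains $d_1,\ldots,d_4$ and hence has length at least 5. It also increases $\tau$ by at least 1. Indeed, a feedback vertex set of the new digraph meets $\{s,d_1,\ldots,d_4\}$. If it does so in one vertex, then one of the paths $zsz'$ and $zd_1d_2d_3d_4z'$ keeps all its internal vertices, and we may discard that vertex. If it does so in two or more vertices, we replace them by $s$. Either way we get a smaller feedback vertex set of the previous digraph. Since $d_1d_2d_3d_4$ is a site, the two steps can be repeated. After $k$ rounds we have $n=5+11k$ and $\tau\ge 1+3k=\tfrac{3n-4}{11}$.\hfill$\Box$

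\section*{Final remarks}

We have determined the order of magnitude of $\varepsilon_g$, but not its asymptotic value. Our results give only
\[
\tfrac17\le\liminf_{g\to\infty} g\,\varepsilon_g\le\limsup_{g\to\infty} g\,\varepsilon_g\le 2.
\]
We suspect that the construction is asymptotically optimal, that is, $c_g=\tfrac1{g-2}-\tfrac{2+o(1)}{g^3}$, but we have not been able to prove this.

Let $\tau^*(G)$ be the least total weight of a non-negative weighting of the vertices in which every directed cycle has weight at least 1. The note~\cite{ELM17} ends by recalling a conjecture of Goemans and Williamson~\cite{GW98}, in the form $\tau(G)\le\tfrac32\tau^*(G)$ for all planar digraphs $G$. In this form the conjecture is false, as is shown by a coating of a path in the sense of~\cite{DPV26}. Place vertices $s_i=(2i,0)$ for $0\le i\le k$, and $x_i=(2i-1,1)$ and $y_i=(2i-1,-1)$ for $1\le i\le k$. Draw with straight segments the directed cycles $s_{i-1}x_is_iy_is_{i-1}$ and the directed paths $x_1\cdots x_k$ and $y_k\cdots y_1$. All arcs at an $x_i$ point to the right and all arcs at a $y_i$ point to the left. So the leftmost and rightmost vertices of a directed cycle are two distinct vertices $s_i$, and giving weight $\tfrac12$ to each $s_i$ shows that $\tau^*\le\tfrac{k+1}2$. On the other hand, if a feedback vertex set omits $r$ of the $s_i$, then it contains some $x_j$ or $y_j$ between any two consecutive omitted ones. Hence $\tau\ge (k+1-r)+(r-1)=k$. The ratio $\tau/\tau^*$ is thus at least $\tfrac{2k}{k+1}$, which exceeds $\tfrac32$ for $k\ge 4$ and tends to 2.

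\end{document}
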